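\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sn}{\mathbb S^n}
\newcommand{\wnp}{W^{n/p,p}}
\newcommand{\dH}{d_{\HH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\tW}{\widetilde W}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
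\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\artanh}{artanh}

\title{On the minimal energy of homotopy classes in $\wnp(\sn;\sn)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p>n$ the topological degree splits $\wnp(\sn;\sn)$ into classes
$\mathcal E_d$, $d\in\Z$. We compute the minimal energy of every class in high
dimensions. If $n$ is large and $n<p\le n+n^{1/25}$, it equals $|d|$ times the
energy of the identity, and it is attained only for $|d|\le1$. This gives the
best constant in the degree estimate of Bourgain, Brezis and Mironescu. For
the trace exponent $p=n+1$ the sharp estimate is
$|\sn|^2\,|\deg u|\le|u|^{n+1}_{W^{n/(n+1),n+1}}$.
\end{abstract}

\section{Introduction}
Let $p>n\ge1$. A measurable map $u:\sn\to\sn$ belongs to $\wnp(\sn;\sn)$ if
\begin{equation*}
 E_p(u)=|u|_{\wnp}^p:=\int_{\sn}\int_{\sn}\frac{|u(a)-u(b)|^p}{|a-b|^{2n}}\,da\,db<\infty .
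\end{equation*}
This energy is unchanged by M\"obius transformations of the domain. Smooth maps
are dense in the space, and the degree extends to it continuously (Brezis and
Nirenberg \cite{vmo}; see also \cite{bms}). Write $\mathcal E_d$ for the class
of maps of degree $d$ and put
\begin{equation*}
 \sigma_p(d):=\inf_{u\in\mathcal E_d}|u|_{\wnp}.
\end{equation*}
The basic fact about these numbers is the estimate of Bourgain, Brezis and
Mironescu \cite{bbm},
\begin{equation}\label{eq:bbm}
 |\deg u|\le C_{n,p}\,E_p(u).
\end{equation}
It leaves open the value of $\sigma_p(d)$, the best constant $C_{n,p}$, and the
existence of minimizers.

On the circle, Fourier series give $\sigma_2^2(d)=4\pi^2|d|$. Shafrir \cite{sh}
proved that for $n=1$ the sup--inf distance between $\mathcal E_{d_1}$ and
$\mathcal E_{d_2}$ is $\sigma_p(d_2-d_1)$, and asked whether
\begin{equation}\label{eq:add}
 \sigma_p^p(d)=|d|\,\sigma_p^p(1),\qquad\forall d\in\Z,
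\end{equation}
also holds for $p\ne2$; see \cite{brezis} and
\cite[Open Problems 23, 24]{book} for related questions. Martino, Mazowiecka
and Schikorra \cite{mms1} recently proved \eqref{eq:add} for $n=1$ and
$1<p\le4$, the minimizers being the Blaschke products and their conjugates.
They also showed \cite{mms2} that the identity is not a minimizer when $n=1$
and $p>8$. The proof in \cite{mms1} expands $E_p(u)$ in the $H^{1/2}$-energies
of the powers $u^k$, so it depends on the group structure of the circle.

For $n\ge2$, Mazowiecka and Schikorra \cite{ms} obtained minimizers in a set of
degrees that generates $\Z$, without identifying these degrees. In the limiting
space $W^{1,n}$ the energy density dominates the Jacobian pointwise. This gives
the minimal energies at once, and Frank and Ivanisvili \cite{fi} have computed
the distances between classes there. For $p>n$ there is no such pointwise bound,
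and we know of no published value of $\sigma_p(d)$ with $n\ge2$ and $|d|\ge2$.
We determine all these values when $n$ is large and $p-n$ is not too large. Set
\begin{equation*}
 \kappa_{n,p}:=E_p(\id)=2^{p-n-1}\,|\sn|\,|\mathbb S^{n-1}|\,
 \frac{\Gamma(\frac{p-n}2)\,\Gamma(\frac n2)}{\Gamma(\frac p2)} .
\end{equation*}

\begin{theorem}\label{th:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and
$n<p\le n+n^{1/25}$,
\begin{equation}\label{eq:main}
 \sigma_p^p(d)=\kappa_{n,p}\,|d|,\qquad\forall d\in\Z .
\end{equation}
The only maps with $E_p(u)=\kappa_{n,p}|\deg u|$ are the constants and the
M\"obius transformations (of either orientation). In particular, the best
constant in \eqref{eq:bbm} is $1/\kappa_{n,p}$, and $\sigma_p(d)$ is not attained
when $|d|\ge2$.
\end{theorem}

The range contains $p=n+1$, which corresponds to the traces of
$W^{1,n+1}$-maps on the unit ball. Since $\kappa_{n,n+1}=|\sn|^2$, we get:

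\begin{corollary}
For $n\ge n_0$, every $u\in W^{n/(n+1),n+1}(\sn;\sn)$ satisfies
\begin{equation*}
 |\deg u|\le\frac1{|\sn|^2}\int_{\sn}\int_{\sn}\frac{|u(a)-u(b)|^{n+1}}{|a-b|^{2n}}\,da\,db,
\end{equation*}
and the constant is optimal in each nonzero degree.
\end{corollary}

\begin{remark}
The proof yields a very large $n_0$ and says nothing about $n<n_0$. We have not
tried to optimize the exponent $1/25$.
\end{remark}

The inequality ``$\le$'' in \eqref{eq:main} comes from the usual gluing of
bubbles. The reverse inequality will follow from a sharp bound for the volume
swept out by an extension of $u$. To state it, regard $\sn$ as the ideal
boundary of the hyperbolic space $\HH$ of dimension $N:=n+1$, with origin $o$.
For $z\in\HH$ and $a\in\sn$, let $\xi_z(a)\in T_z\HH$ be the unit vector pointing
to $a$. Let $\omega_z$ be the probability measure on $\sn$ under which $\xi_z$
is uniformly distributed; this is the harmonic measure at $z$.

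If $u$ is real-analytic and nonconstant, then $u_*\omega_z$ has no atoms, and
there is exactly one point $F(z)\in\HH$ with
\begin{equation}\label{eq:bar}
 \int\xi_{F(z)}(u(a))\,d\omega_z(a)=0 .
\end{equation}
This is the barycentric extension of Douady and Earle \cite{de}. The map $F$ is
smooth and has continuous boundary values $u$. We denote its Jacobian by $JF$
and put
\begin{equation}\label{eq:delta}
 \delta(z):=\min_R\int|\xi_{F(z)}(u(a))-R\,\xi_z(a)|^2\,d\omega_z(a),\qquad
 w(\zeta):=\cosh^{-p}\dH(o,\zeta),
\end{equation}
where $R$ runs over the linear isometries $T_z\HH\to T_{F(z)}\HH$. Thus
$\delta(z)$ measures how far $u$ is from a M\"obius map when viewed from $z$.
The weight $w$ is integrable because $p>n$.

\begin{proposition}\label{prop:main}
Let $n$ and $p$ be as in Theorem~\ref{th:main}. There is $c(n)>0$ such that every
nonconstant real-analytic map $u:\sn\to\sn$ satisfies
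\begin{equation}\label{eq:prop}
 \int_{\HH}w(F)\,\big(|JF|+c(n)\,\delta\big)\le\frac{E_p(u)}{\kappa_{n,p}}\int_{\HH}w .
\end{equation}
\end{proposition}

Here is the idea. The number $|u(a)-u(b)|^p$ is, up to a constant, the
$w$-length of the geodesic from $u(a)$ to $u(b)$. We project onto this geodesic
the $F$-image of the geodesic from $a$ to $b$. This distributes the energy over
$\HH$, with a density that matches $w(F)|JF|$ to first order near M\"obius maps.
At second order, the odd part of the deviation from a M\"obius map produces a
gain with a factor $n$, while the even part may produce a much smaller loss.
Parity depends on the base point $z$, and an integration by parts shows that the
deviation cannot remain even as $z$ moves. So the gain prevails for large $n$.

Bounding the degree through an extension is the idea of \cite{bbm}; see
\cite{vs} for a hyperbolic version. Lemma~\ref{lem:jac} is a form of the Jacobian
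estimate of Besson, Courtois and Gallot \cite{bcg}. The comparison of lengths and
volumes through the Liouville measure is familiar from rigidity theory; see,
e.g., \cite{cd}.

Section~\ref{sec:prel} collects estimates with dimension-free constants.
Section~\ref{sec:key} proves a version of \eqref{eq:prop} with error terms, and
Section~\ref{sec:err} controls these terms. Proposition~\ref{prop:main} and
Theorem~\ref{th:main} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}
The letters $C,c$ and the symbol $O(\cdot)$ refer to positive \emph{absolute}
constants, and $n$ is always taken sufficiently large. We set
\begin{equation*}
 \ve:=p-n\in(0,n^{1/25}],\qquad L:=n^{1/20},\qquad\rho:=n^{-1/8},\qquad
 k_q(\zeta,\eta):=\cosh^{-q}\dH(\zeta,\eta).
\end{equation*}
Matrices and tensors carry the Hilbert--Schmidt norm $|\cdot|$; the operator
norm is $|\cdot|_{\rm op}$. The symbols $\E$, $\PP$, $\|\cdot\|$ and
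$\langle\cdot,\cdot\rangle$ denote the mean, measure, $L^2$-norm and
$L^2$-product for the uniform probability on the unit sphere of $\R^N$, whose
variable is $x$. For vector-valued $Y$ and linear $M$ we have
\begin{equation}\label{eq:bessel}
 |N\,\E\,Y\otimes x|^2\le N\|Y\|^2,\qquad \E|Mx|^4\le\frac{3|M|^4}{N^2},\qquad
 \E\frac1{1-x_1^2}=\frac{n-1}{n-2};
\end{equation}
the first of these is Bessel's inequality. Let $\Pi_x=I-x\otimes x$, and let
$\partial_i$ be the derivative along the tangent field $\Pi_xe_i$. Then
\begin{equation}\label{eq:di}
 \E\,\partial_iY=n\,\E\,x_iY,\qquad\sum_ix_i\partial_i=0,\qquad
 \sum_i\partial_i\partial_i=\Delta_S ,
\end{equation}
where the spherical Laplacian $-\Delta_S$ has eigenvalues $\lambda_j=j(j+n-1)$.

Our first lemma is an inequality of Korn type. Let $G_0=(n-\Delta_S)^{-1}$ act
componentwise on $L^2(\sn;\R^N)$. Let $G$ be the operator that vanishes on the
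fields $x\mapsto Sx$ with $S$ skew-symmetric, and equals $G_0$ on their
orthogonal complement. Thus $0\le G\le G_0\le1/n$.

\begin{lemma}\label{lem:korn}
For smooth $Y:\sn\to\R^N$ we have
$\sum_i\langle\partial_iY,G_0\partial_iY\rangle\le C\|Y\|^2$. If $Y$ is even and
$\E Y=0$, then also $\sum_i\langle\partial_iY,G\partial_iY\rangle\ge c\|Y\|^2$.
\end{lemma}

\begin{proof}
Write $Y=\sum Y_j$, with $Y_j$ a homogeneous harmonic polynomial of degree $j$.
Then $\partial_iY_j$ has components of degrees $j\pm1$ only, and
$\sum_i\|\partial_iY_j\|^2=\lambda_j\|Y_j\|^2$. The component of degree $j-1$ is
$\frac{j+n-1}{2j+n-1}\,\partial Y_j/\partial x_i$. The squared norms of these
components add up to at least $\frac14\lambda_j\|Y_j\|^2$.

A rotation invariant quadratic form on scalar functions does not couple
different degrees. Since $n+\lambda_{j-1}\le\lambda_j\le3(n+\lambda_{j-1})$, the
first assertion follows. For the same reason, the components of $\partial_iY$ of
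degree at least $2$ contribute at least $\frac14\sum_{j\ge4}\|Y_j\|^2$ to the
second sum.

It remains to recover $Y_2$. Write its $k$-th component as $\sum T_{kil}x_ix_l$,
with $T$ symmetric and traceless in $i,l$, so that $\|Y_2\|^2\le2|T|^2/N^2$. Put
$\Sigma_{i;kl}=\frac12(T_{kil}+T_{lik})$. The components of $\partial_iY$ of
degree $1$ contribute at least $c|\Sigma|^2/N^2$. Finally
$T_{kil}=\Sigma_{i;kl}+\Sigma_{l;ki}-\Sigma_{k;il}$, so $|T|\le3|\Sigma|$.
\end{proof}

Fix $z\in\HH$ and identify $\partial\HH$ with the unit sphere of $T_z\HH$ by
$\xi_z$. For continuous $Y$ and $s\in\R$, put
$P_sY(x):=\int Y\,d\omega_{\exp_z(sx)}$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item[(a)] $P_s\id(x)=\phi(s)x$, where $\phi$ is odd and, for $s\ge0$,
\begin{equation*}
 \tfrac12\tanh s\le\phi(s)\le\tanh s,\qquad1-\phi(s)^2\le(1+3/n)\cosh^{-2}s .
\end{equation*}
\item[(b)] $|P_sY-P_0Y|\le|s|\operatorname{Lip}(Y)$.
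\item[(c)] The functions $\sup_{s\in\R}|P_sY|$ and
$\sup_{0<|s|\le1}|P_sY-P_0Y|/|s|$ have $L^2$-norm at most $C\|Y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\omega_{\exp_z(sx)}$ is the image of $\omega_z$ under the time-$s$
flow of the field $y\mapsto\Pi_yx$, whose speed is at most $1$. This gives (b).
With $T=\tanh s$ it also gives
\begin{equation*}
 \phi(s)=\E\frac{T+x_1}{1+Tx_1}=T\Big(1-(1-T^2)\,\E\frac{x_1^2}{1-T^2x_1^2}\Big).
\end{equation*}
The last mean is at most $1/(n-2)$, and (a) follows.

The angular part of hyperbolic Brownian motion is a spherical Brownian motion
run with an independent clock (see \cite[Chapter 3]{hsu}). Hence, for $s>0$,
$P_s$ is an average of the operators $e^{t\Delta_S}$, $t>0$. Stein's maximal
theorem \cite[Chapter III]{stein} says that the maximal operator of a symmetric
diffusion semigroup is bounded on $L^2$ by an absolute constant. As
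$P_{-s}Y(x)=P_sY(-x)$, the first half of (c) follows.

On harmonics of degree $j\ge1$, $P_s$ is multiplication by the solution
$\phi_j(s)$ of
\begin{equation*}
 \phi_j''+n\coth s\,\phi_j'-\lambda_j\sinh^{-2}s\,\phi_j=0,\qquad
 \phi_j(0)=0,\quad\phi_j(\infty)=1 .
\end{equation*}
This operator sends $\tanh^js$ to $-j(j+1)\tanh^js\,\cosh^{-2}s\le0$, so
$0\le\phi_j\le\tanh^j$ on $[0,\infty)$. The second function in (c) is therefore at
most $\sum_{j\ge1}(\tanh1)^{j-1}|Y_j|$.
\end{proof}

We next recall some hyperbolic geometry. If $B(\cdot,a)$ is a Busemann function
of the boundary point $a$, then
\begin{equation}\label{eq:bus}
 \nabla_\zeta B(\zeta,a)=-\xi_\zeta(a),\qquad
 \nabla_\zeta\,\xi_\zeta(a)=-\big(I-\xi_\zeta(a)\otimes\xi_\zeta(a)\big).
\end{equation}
So $F(z)$ minimizes the convex function $\zeta\mapsto\int B(\zeta,u)\,d\omega_z$,
whose Hessian is Lipschitz with an absolute constant. Consequently, writing
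$U_\zeta(z):=\int\xi_\zeta(u)\,d\omega_z$, we have for $0<\theta<1$
\begin{equation}\label{eq:stab}
 \Big|\int\xi_\zeta(u)^{\otimes2}d\omega_z\Big|_{\rm op}\le1-\theta,\quad
 |U_\zeta(z)|\le c\,\theta^2\quad\Longrightarrow\quad
 \dH(\zeta,F(z))\le\frac2\theta|U_\zeta(z)| .
\end{equation}
In Klein coordinates, the point $\zeta\in\R^N$ lies at distance $\artanh|\zeta|$
from the center, geodesics are chords, and
\begin{equation}\label{eq:klein}
 |\xi_\zeta(a)-\xi_\zeta(b)|^2=\frac{(1-|\zeta|^2)\,|a-b|^2}{(1-\zeta\cdot a)(1-\zeta\cdot b)} .
\end{equation}
Treating the cases $|a-b|\le1/10$ and $|a-b|>1/10$ separately, we deduce that
\begin{equation}\label{eq:lip}
 |\xi_\zeta(a)-\xi_\zeta(b)|\le C|a-b|\qquad\text{whenever }\zeta\cdot b\le4/5 .
\end{equation}
Moreover, up to a linear isomorphism depending only on $\zeta$, the vector
$\xi_\zeta(a)$ equals
\begin{equation*}
 \Phi_\zeta(a):=\frac{a-\zeta}{1-\zeta\cdot a}.
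\end{equation*}

From here to the end of Section~\ref{sec:err}, $u$ is a fixed nonconstant
real-analytic map. For a unit vector $x=\xi_z(a)$ put
$v(z,x):=\xi_{F(z)}(u(a))$. Choose a minimizer $R$ in \eqref{eq:delta},
measurably in $z$. \emph{When working at a point $z$, we identify $T_z\HH$ and
$T_{F(z)}\HH$ with $\R^N$ in such a way that $R=I$, and we use Klein coordinates
centered at $F(z)$ in the target.} Let $\beta$ be the coordinate vector of $o$,
so that $|\beta|<1$ and $\nabla w=pw\beta$ at $F(z)$. Put
\begin{equation*}
 X:=v-x,\qquad A:=N\,\E\,v\otimes x,\qquad H:=\E\,v\otimes v,\qquad
 D:=DF(z),\qquad\alpha:=1-\delta/2 .
\end{equation*}
Then $\E v=0$ and $\|X\|^2=\delta$. By the choice of $R$, the matrix $A$ is
symmetric and nonnegative, with $\tr A=N\alpha$. Finally, define the open sets
\begin{equation*}
 \Omega:=\{\delta<L/n\},\qquad\Omega':=\{z\in\Omega;\ |A^TA-I|<\rho\}.
\end{equation*}

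\begin{lemma}\label{lem:jac}
Everywhere in $\HH$,
\begin{equation*}
 |A-I|^2\le N\delta,\qquad|H-I/N|\le2\sqrt\delta,\qquad|JF|\le e^{-n\delta/8}.
\end{equation*}
In $\Omega$ we have
\begin{equation*}
 |JF|\le\alpha^Ne^{C\delta},\qquad|D-I|^2\le Cn\delta,\qquad
 \E\,v\cdot Dx=1+O(\delta).
\end{equation*}
In $\Omega'$ we have $|A-I|\le\rho$ and $|D-I|\le2\rho$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:bessel} and from
$|v\otimes v-x\otimes x|\le2|X|$. Let $\nabla_i$ be the covariant derivative with
respect to $z$ in the direction $e_i$, with $x$ parallel transported. By
\eqref{eq:bus},
\begin{equation}\label{eq:dv}
 \nabla_iv=\partial_iv-\Pi_vDe_i .
\end{equation}
Taking means gives $(I-H)D=\frac nNA$. Thus $D=(I+M)A$, where
$I+M=\big(I-\frac Nn(H-I/N)\big)^{-1}$.

Suppose that $|H|_{\rm op}\le1/2$, as is the case in $\Omega$. Since $H-I/N$ is
traceless, we have $|M|\le C\sqrt\delta$, $|\tr M|\le C\delta$ and
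$\det(I+M)\le e^{C\delta}$. Also $\det A\le\alpha^N$. Hence
$|JF|\le\alpha^Ne^{C\delta}\le e^{-n\delta/8}$. From $D-I=M+(I+M)(A-I)$ we get
$|D-I|^2\le Cn\delta$ and $\tr(D-I)=O(n\delta)$, so
$\E\,v\cdot Dx=\tr(A^TD)/N=1+O(\delta)$. In $\Omega'$ we have
$|A-I|\le|A^2-I|<\rho$, and then $|D-I|\le2\rho$.

Otherwise the top eigenvalue of $H$ is $1-\theta$ with $0<\theta<1/2$, and the
others add up to $\theta$. By \eqref{eq:bessel}, $AA^T\le NH$. Therefore
\begin{equation*}
 |JF|\le\frac{\sqrt{\det(NH)}}{\det(I-H)}\le\frac{\sqrt{N(N\theta/n)^n}}{\theta(1-\theta)}
 \le C\sqrt n\,2^{-n/2}\le e^{-n/4},
\end{equation*}
which suffices because $\delta\le2$.
\end{proof}

Let $V_\zeta(z):=1-|U_\zeta(z)|^2$ be the variance of $\xi_\zeta(u)$ under
$\omega_z$.

\begin{lemma}\label{lem:var}
For all $z,\zeta\in\HH$,
\begin{equation*}
 k_2(\zeta,F(z))\le V_\zeta(z)\le(1+3/n)\,k_2(\zeta,F(z))+C\sqrt{\delta(z)}+Ce^{-cn}.
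\end{equation*}
\end{lemma}

\begin{proof}
We have $k_2(\zeta,F(z))=1-|\zeta|^2$. Put $y=\zeta\cdot v$ and
$Y=\E\frac1{1-y}$. Since $\E v=0$, we have $Y\ge1$ and
\begin{equation*}
 \Big|\E\frac v{1-y}\Big|^2=\Big|\E\frac{yv}{1-y}\Big|^2\le Y\,\E\frac{y^2}{1-y}=Y(Y-1).
\end{equation*}
By \eqref{eq:klein},
$V_\zeta=(1-|\zeta|^2)\big(Y^2-|\E\frac v{1-y}|^2\big)\ge1-|\zeta|^2$.

For the upper bound, \eqref{eq:lip} and $\PP(\zeta\cdot x>4/5)\le e^{-cn}$ give
$|U_\zeta-\E\,\xi_\zeta(x)|\le C\sqrt\delta+Ce^{-cn}$. As
$|\E\,\xi_\zeta(x)|=\phi(\artanh|\zeta|)$, Lemma~\ref{lem:P}(a) concludes.
\end{proof}

Since $u$ is Lipschitz, Lemma~\ref{lem:P}(a) gives
$V_\zeta(z)\le C(u,\zeta)\,k_2(o,z)$. Hence $w(F)\le C(u,p)\,w$. This makes all
the integrals below finite. It also justifies our integrations by parts, because
$p>n$ implies that the integral of $w$ over large spheres tends to zero.

In $\Omega'$ the matrix $A$ is invertible, so $R$ and $\delta$ are smooth there.
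The matrices $S_i:=R^T\nabla_iR$ are skew-symmetric. Differentiating $X=R^Tv-x$
by means of \eqref{eq:dv}, we find
\begin{equation}\label{eq:dX}
 \nabla_iX=\partial_iX+(I-D)e_i+r_i-S_iv,\qquad r_i:=(v\cdot De_i)\,v-x_ix .
\end{equation}

\begin{lemma}\label{lem:der}
In $\Omega'$ we have
\begin{equation*}
 \sum_i\|r_i\|^2\le C\delta,\qquad
 \sum_i\big(|\nabla_iA|^2+|S_i|^2\big)\le Cn^2\delta\le CnL,\qquad|\nabla\delta|\le\rho .
\end{equation*}
\end{lemma}

\begin{proof}
The first bound follows from $\sum|r_i|^2\le2|D^Tv-x|^2+2|X|^2$ and
Lemma~\ref{lem:jac}.

By \eqref{eq:dv}, $\nabla_iA=N\,\E(\partial_iX+r_i)\otimes x$. Since $G_0=1/(2n)$
on linear functions, Lemma~\ref{lem:korn} and \eqref{eq:bessel} give
$\sum|\nabla_iA|^2\le Cn^2\delta$. Differentiating the polar decomposition shows
that the skew part of $\nabla_iA$ is $\frac12(S_iA+AS_i)$. Hence
$|S_i|\le2|\nabla_iA|$.

Finally, $\nabla_i\alpha=\E\,x\cdot\nabla_iX$ and
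$\E\,x\cdot S_iv=\tr(S_iA)/N=0$. Using \eqref{eq:di} and $x\cdot X=-|X|^2/2$, we
get $\nabla\alpha=-\frac n2\E\,|X|^2x+O(\sqrt\delta)$. By H\"older's inequality and
\eqref{eq:bessel}, this has length at most
$C\sqrt n\,\delta^{3/4}+C\sqrt\delta\le\rho/2$.
\end{proof}

\section{A key lemma}\label{sec:key}
Let $\mu$ be the Liouville measure on the oriented geodesics of $\HH$,
normalized so that
\begin{equation}\label{eq:santalo}
 \int_{\HH}\E f(z,x)\,dz=\int d\mu(\gamma)\int_{\R}f(\gamma(s),\dot\gamma(s))\,ds .
\end{equation}
In terms of the endpoints $a,b$ of $\gamma$, it is a multiple of
$|a-b|^{-2n}da\,db$. If $\eta\in\gamma$ lies at distance $s$ from the projection
of $\zeta$ onto $\gamma$, then
\begin{equation}\label{eq:pyth}
 k_1(\zeta,\eta)=\frac{|\xi_\zeta(a)-\xi_\zeta(b)|}{2\cosh s}.
\end{equation}
Write $u\gamma$ for the geodesic from $u(a)$ to $u(b)$, which is empty if
$u(a)=u(b)$. By \eqref{eq:pyth}, $\int_{u\gamma}w$ is a constant multiple of
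$|u(a)-u(b)|^p$. Comparing with $u=\id$, we obtain
\begin{equation}\label{eq:I}
 \cI:=\int d\mu(\gamma)\int_{u\gamma}w=\frac{E_p(u)}{\kappa_{n,p}}\int_{\HH}w .
\end{equation}

Let $z\in\Omega$. Split $v=h+m$, with $h$ odd and $m$ even in $x$. Then
\begin{equation*}
 |h|^2+|m|^2=1,\qquad h\cdot m=0,\qquad\E m=0,\qquad\E\,h\cdot x=\alpha,\qquad
 \|h-x\|^2+\|m\|^2=\delta .
\end{equation*}
If $\gamma$ is tangent to $(z,x)$ and $h\ne0$, then $u\gamma$ is the chord from
$m-h$ to $m+h$. The projection of $F(z)$ onto $u\gamma$ is the point with
coordinates $m$. We call it the \emph{foot} of $(z,x)$ and denote it by
$\eta(z,x)$. The projection of any point $\zeta$ onto $u\gamma$ lies at signed
distance
\begin{equation}\label{eq:proj}
 \artanh\frac{\zeta\cdot h}{1-\zeta\cdot m}
\end{equation}
from the foot. So, under the geodesic flow, the foot moves along $u\gamma$ with
velocity $h\cdot Dx$. Put
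\begin{equation*}
 W:=w(F)\,\alpha^p,\qquad\ell:=h\cdot Dx-1,\qquad
 t:=p\Big(\frac{|h|}\alpha-1+\beta\cdot m\Big),\qquad
 \Gamma:=p\,\E(|h|-h\cdot x).
\end{equation*}
We have $|t|\le3n$ and $\E t=\Gamma/\alpha\ge\Gamma\ge0$. By Lemma~\ref{lem:jac},
$|\E\ell|+\|\ell\|^2\le C\delta$. The distance formula of the Klein model gives
\begin{equation}\label{eq:wfoot}
 w(\eta(z,x))=w(F)\Big(\frac{|h|}{1-\beta\cdot m}\Big)^p=W\Big(1+\frac yp\Big)^p,
 \qquad y:=\frac t{1-\beta\cdot m}.
\end{equation}

We need two maximal functions:
\begin{equation*}
 X^*:=\sup_{s\in\R}P_s|X|,\qquad
 X^\sharp:=\sup_{0<|s|\le1,\ |\zeta|\le1/2}\frac1{|s|}
 \Big|(P_s-P_0)\big[\Phi_\zeta\circ v-\Phi_\zeta\big]\Big| .
\end{equation*}
Letting $s\to\pm\infty$ shows that $|X(\pm x)|$, $|m|$ and $|h-x|$ are at most
$X^*(x)$. For $|\zeta|\le1/2$ we can expand
$\Phi_\zeta(a)=-\zeta+\sum_{k\ge1}M_{k,\zeta}\,a^{\otimes k}$, with linear maps
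satisfying $|M_{k,\zeta}|_{\rm op}\le2^{2-k}$. Applying Lemma~\ref{lem:P}(c) to
$|X|$ and to the functions $v^{\otimes k}-x^{\otimes k}$, whose length is at most
$k|X|$, we get
\begin{equation}\label{eq:max}
 \|X^*\|^2+\|X^\sharp\|^2\le C\delta .
\end{equation}

Let $c_0$ be a small absolute constant, fixed in the proof below. A unit vector
$(z,x)$ is \emph{good} if $z\in\Omega$ and $X^*,X^\sharp,|\ell|\le c_0$ at $x$. It
is \emph{excellent} if, in addition, $X^*\le n^{-10}$. Let $\Lambda_\gamma$ be
the set of points of $u\gamma$ that are not feet of excellent vectors tangent to
$\gamma$. With $t_-=\max\{-t,0\}$, we define
\begin{align*}
 \cD&:=\int_\Omega W\delta, &
 \cG&:=\int_\Omega W\big(\Gamma+\E[t_-\one_{\text{not good}}]\big),\\
 \cT&:=\int_\Omega W\,\PP(t>L), &
 \cI_*&:=\int d\mu(\gamma)\int_{\Lambda_\gamma}w .
\end{align*}
The term $\cG$ is the gain described in the Introduction.

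\begin{lemma}\label{lem:key}
There is a number $\cU\ge0$ such that
\begin{gather}
 \cI-\int_\Omega w(F)|JF|\ge\cU+\cG-CL\,\cD-Cn\,\cT,\label{eq:key1}\\
 \cI_*\le\cU+Cn^{21}\cD.\label{eq:key2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: distinct good vectors tangent to the same oriented geodesic have
distinct feet.} Let $(z,x)$ and $(z',x')$ be two good vectors tangent to
$\gamma$ and having the same foot. Write $z'=\exp_z(sx)$. We work at $z$ and put
$\zeta=F(z')$. Both $F(z)$ and $F(z')$ are within $\artanh c_0$ of the foot, so
$|\zeta|\le2c_0$. By \eqref{eq:proj} and \eqref{eq:bar},
\begin{equation*}
 \zeta\cdot h=0,\qquad P_s[\Phi_\zeta\circ v](x)=0 .
\end{equation*}
The map $\Phi_\zeta-\id$ has supremum norm and Lipschitz constant at most
$C|\zeta|$. Since $X^*\le c_0$, the second equation gives $\phi(s)=O(c_0)$. Hence
$|s|\le1$. Now $X^\sharp\le c_0$ and Lemma~\ref{lem:P}(b) yield
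\begin{equation*}
 (P_s-P_0)[\Phi_\zeta\circ v](x)=\phi(s)x+O(c_0|s|).
\end{equation*}
On the other hand,
$P_0[\Phi_\zeta\circ v]=-\zeta+H\zeta+O(|\zeta|^2)=-\zeta+O(c_0|\zeta|)$. Adding the
two relations, we find first that $|\zeta|\le2|s|$, and then that
$\zeta=\phi(s)x+O(c_0|s|)$. Take the scalar product with $h$. As
$h\cdot x\ge1-c_0$, we get $|\phi(s)|\le Cc_0|s|$. For small $c_0$ this forces
$s=0$.

\smallskip
\emph{Step 2: a pointwise bound.} For $y\ge-p$, convexity gives
$(1+y/p)^p\ge1+y+c\min\{y^2,|y|\}$. With $y$ as in \eqref{eq:wfoot} we have
$(1+\ell)y=t+y(\ell+\beta\cdot m)$. At a good vector $|\ell|+|m|\le2c_0$, so for
small $c_0$
\begin{equation*}
 |y|(|\ell|+|m|)\le\tfrac c2\min\{y^2,|y|\}+C_1(\ell^2+|m|^2)
\end{equation*}
with an absolute constant $C_1$. We now fix $c_0$. Define
\begin{equation*}
 f:=W\max\big\{1+t+\ell-C_1(\ell^2+|m|^2),\,0\big\}
\end{equation*}
at good vectors, and $f:=0$ elsewhere. By the above, at good vectors
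\begin{equation}\label{eq:f}
 f\le w(\eta)(1+\ell)\qquad\text{and}\qquad f\le CnW .
\end{equation}

\smallskip
\emph{Step 3: integration.} Put $\cU:=\cI-\int_\Omega\E f$. Since $1+\ell$ is
the velocity of the foot, Step 1, \eqref{eq:f} and the one-dimensional area
formula give $\int_\gamma f\le\int_{u\gamma}w$ for every $\gamma$. Thus $\cU\ge0$
by \eqref{eq:santalo}. In the same way,
\begin{equation*}
 \cI_*\le\cI-\int_\Omega\E[f\one_{\text{excellent}}]
 \le\cU+Cn\int_\Omega W\,\PP(X^*>n^{-10}),
\end{equation*}
and \eqref{eq:key2} follows from \eqref{eq:max}.

By \eqref{eq:max} we also have $\PP(\text{not good})\le C\delta$. Therefore
\begin{align*}
 \E f/W&\ge1+\Gamma-C\delta-\E[t\one_{\text{not good}}]\\
 &\ge1+\Gamma+\E[t_-\one_{\text{not good}}]-CL\delta-3n\,\PP(t>L).
\end{align*}
Finally, Lemma~\ref{lem:jac} gives
$w(F)|JF|\le W\alpha^{1-\ve}e^{C\delta}\le W(1+CL\delta)$ in $\Omega$. This
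proves \eqref{eq:key1}.
\end{proof}

\section{The error terms}\label{sec:err}
We have to estimate $\cD$, $\cT$ and the contribution of $\HH\setminus\Omega$.
For the last of these we introduce
\begin{equation*}
 \cB:=\int_{\{\delta\ge L/(2n)\}}w(F).
\end{equation*}
We start with $\cD$. The next lemma expresses the fact that $X$ cannot stay even.

\begin{lemma}\label{lem:D}
$\cD\le Cn^{-1/16}\,\cG+Ce^{-L/4}\,\cB$.
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to
$1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put
\begin{equation*}
 \tW:=\chi_0(n\delta/L)\;\chi_0\big(|A^TA-I|/\rho\big)\;W .
\end{equation*}
This function is smooth and supported in $\Omega'$. Since
$\nabla W=pW(D^T\beta+\nabla\alpha/\alpha)$, Lemmas~\ref{lem:jac} and
\ref{lem:der} give
\begin{equation}\label{eq:dW}
 \nabla\tW=n\tW\beta+O(n\rho W).
\end{equation}

In $\Omega$, write $A-I=N\,\E(h-|h|x)\otimes x-M$, where
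$M=N\,\E(1-|h|)\,x\otimes x\ge0$. By \eqref{eq:bessel}, the first term has squared
norm at most $3\Gamma$. Also $\tr M\le L$ and $|M|_{\rm op}\le C\sqrt\delta$. Thus
$|A-I|^2\le6\Gamma+CL^{3/2}n^{-1/2}$. It follows that $|A^TA-I|\ge\rho/2$ implies
$\Gamma\ge c\rho^2$, and hence $\delta\le\rho\,\Gamma$. Where $\delta\ge L/(2n)$
we have $W\le e^{-L/4}w(F)$. Finally,
$\delta=2\E(1-|h|)+2\Gamma/p\le2\|m\|^2+2\Gamma/p$. Altogether,
\begin{equation*}
 \cD\le2\int\tW\|m\|^2+C\rho\,\cG+Ce^{-L/4}\cB .
\end{equation*}
As $\sqrt\rho=n^{-1/16}$, it suffices to prove that
\begin{equation}\label{eq:goal}
 \int\tW\|m\|^2\le C\sqrt\rho\,(\cD+\cG).
\end{equation}
In the rest of the proof we work in $\Omega'$ and use Lemma~\ref{lem:der} freely.

\smallskip
\emph{Step 2: the normal part of $m$.} Let $\nabla_x=\sum x_i\nabla_i$ be the
generator of the geodesic flow. By \eqref{eq:dX} and \eqref{eq:di},
$\|\nabla_xX\|^2\le Cn\delta$. The gradient of the vector field $\nabla w/(pw)$ at
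$F(z)$ is $-(I-\beta\otimes\beta)$. Taking the rotation $R$ into account, we get
$|\nabla_x(\beta\cdot x)|\le C\sqrt{nL}$. Together with \eqref{eq:dW}, this gives
\begin{equation*}
 \E\,\nabla_x\big(\tW|X|^2\,\beta\cdot x\big)
 =n\tW\,\E\big[|X|^2(\beta\cdot x)^2\big]+O(n\rho W\delta).
\end{equation*}
The left-hand side is a divergence, so
\begin{equation}\label{eq:hor}
 \int\tW\,\E\big[|X|^2(\beta\cdot x)^2\big]\le C\rho\,\cD .
\end{equation}
We bound $(m\cdot x)^2$ by distinguishing three cases.
\begin{itemize}
\item If $|h|\ge\rho$, then $m\cdot x=m\cdot(x-h/|h|)$, so
$(m\cdot x)^2\le2(|h|-h\cdot x)/\rho$.
\item If $|h|<\rho$ and $1-\beta\cdot m\ge3\rho$, then $(z,x)$ is not good and
$t\le-p\rho$, so $(m\cdot x)^2\le t_-/(p\rho)$.
\item If $|h|<\rho$ and $1-\beta\cdot m<3\rho$, then $|m-\beta|^2\le6\rho$, so
$(m\cdot x)^2\le2(\beta\cdot x)^2+12\rho$. In this case
$|X(x)|^2+|X(-x)|^2=4-4h\cdot x\ge1$.
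\end{itemize}
Since $1/(p\rho)\le\rho$, these bounds and \eqref{eq:hor} yield
\begin{equation}\label{eq:normal}
 \int\tW\|m\cdot x\|^2\le C\rho\,(\cD+\cG).
\end{equation}

\smallskip
\emph{Step 3: a vector field whose divergence controls $m$.} Let $\tau:=\Pi_xh$.
Then $\|\tau\|^2\le2\Gamma/n$. The operators $\partial_i$ reverse parity, so the
odd and even parts of \eqref{eq:dX} give
\begin{align*}
 \nabla_i\tau&=\partial_im-S_ix+\psi_i, &
 \psi_i&:=-(x\cdot\partial_im)x+\Pi_x(r_i^{\rm odd}-S_i\tau)+(1-h\cdot x)S_ix,\\
 \nabla_im&=\partial_i(h-x)+(I-D)e_i+\varphi_i, &
 \varphi_i&:=r_i^{\rm even}-S_im .
\end{align*}
Put $K:=\sum\langle\psi_i,G\psi_i\rangle$. For the first term of $\psi_i$ we write
\begin{equation*}
 (x\cdot\partial_im)x=\partial_i\big((m\cdot x)x\big)-(m\cdot\Pi_xe_i)\,x-(m\cdot x)\,\Pi_xe_i .
\end{equation*}
We apply Lemma~\ref{lem:korn} to $(m\cdot x)x$, and $G\le1/n$ to all the other
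terms. Here $\sum\|S_i\tau\|^2\le CL\Gamma$. By Cauchy--Schwarz and
\eqref{eq:bessel}, also $\sum\|(1-h\cdot x)S_ix\|^2\le Cn\delta^{3/2}$. Hence
$K\le C\|m\cdot x\|^2+C\rho(\delta+\Gamma)$, and by \eqref{eq:normal}
\begin{equation}\label{eq:K}
 \int\tW K\le C\rho\,(\cD+\cG).
\end{equation}

Define a function $Q$ and a vector field $Z$ on $\Omega'$ by
\begin{equation*}
 Q:=\langle G\tau,\tau\rangle,\qquad Z_i:=\langle G\tau,\partial_im\rangle .
\end{equation*}
The operator $G$ is $O(N)$-equivariant, so it commutes with $\nabla_i$. It also
annihilates $S_ix$. By Lemma~\ref{lem:korn},
\begin{equation}\label{eq:QZ}
 0\le Q\le2\Gamma/n^2,\qquad|Z|\le C\sqrt{Q\delta},\qquad
 |Z-\tfrac12\nabla Q|\le\sqrt{QK}.
\end{equation}
By \eqref{eq:di},
\begin{align*}
 \dv Z={}&\sum_i\langle\partial_im+\psi_i,G\partial_im\rangle
 +\langle\Delta_SG\tau,h-x\rangle\\
 &+\Big\langle nG\tau,\sum_ix_i\varphi_i\Big\rangle
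 -\sum_i\langle\partial_iG\tau,\varphi_i\rangle .
\end{align*}
Each of $\|\Delta_SG\tau\|^2$, $\|nG\tau\|^2$ and $n\sum\|\partial_iG\tau\|^2$ is at
most $\|\tau\|^2$. Moreover $\sum\|\varphi_i\|^2\le CnL\delta$, and
$\|\sum x_i\varphi_i\|^2\le C\delta+Cn\delta^{3/2}$ by Cauchy--Schwarz and
\eqref{eq:bessel}. So the last three terms are bounded by
$C\|\tau\|(L\delta+n\delta^{3/2})^{1/2}\le C\rho\sqrt{\Gamma\delta}$. Since $m$ is
even with mean zero, Lemma~\ref{lem:korn} gives
\begin{equation}\label{eq:divZ}
 \dv Z\ge c\|m\|^2-CK-C\rho\,(\delta+\Gamma).
\end{equation}

\smallskip
\emph{Step 4: integration by parts.} Let $b:=A^T\beta=N\,\E(\beta\cdot v)x$, so
that $|b-\beta|\le\rho$. By \eqref{eq:dv},
\begin{equation*}
 \dv b=N\,\E\,\nabla_x(\beta\cdot v)
 =N\,\E\big[(\beta\cdot v-1)\,(v+\beta)\cdot Dx\big]=-n+O(n\rho),
\end{equation*}
where we used Lemma~\ref{lem:jac} and $\|\beta\cdot v\|\le N^{-1/2}+\sqrt\delta$.
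With \eqref{eq:dW} this gives
\begin{equation*}
 \dv(\tW b)=n\tW(|\beta|^2-1)+O(n\rho W)\le Cn\rho W .
\end{equation*}
Integrating by parts twice, and using \eqref{eq:dW}, \eqref{eq:QZ} and
\eqref{eq:K}, we obtain
\begin{align*}
 \int\tW\dv Z
 &\le-\frac n2\int\tW\,b\cdot\nabla Q+C\int\tW\sqrt{\Gamma K}
   +C\rho\int_\Omega W\sqrt{\Gamma\delta}\\
 &\le\frac n2\int Q\dv(\tW b)+C\sqrt\rho\,(\cD+\cG)\le C\sqrt\rho\,(\cD+\cG).
\end{align*}
In view of \eqref{eq:divZ} and \eqref{eq:K}, this proves \eqref{eq:goal}.
\end{proof}

The terms $\cT$ and $\cB$ will be controlled by $\cI_*$ and $\cD$. For this we
need to recognize points of $\Lambda_\gamma$.

\begin{lemma}\label{lem:exc}
Let $(z,x)$ be excellent and tangent to $\gamma$. Suppose that the projection of
$\zeta\in\HH$ onto $u\gamma$ is within distance $1$ of $\eta(z,x)$. If $(z',x')$
is tangent to $\gamma$ and $V_\zeta(z')>n^{-3}$, then $\delta(z')<n^{-7}$ and
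$|m(z',x')|<n^{-7}$.
\end{lemma}

\begin{proof}
We work at $z$ and write $z'=\exp_z(sx)$. By symmetry we may take $s\ge0$. By
\eqref{eq:proj}, $|\zeta\cdot x|\le4/5$. So \eqref{eq:lip} and
Lemma~\ref{lem:P}(a) give
\begin{equation*}
 n^{-3}<V_\zeta(z')\le C\int|v(y)-x|^2\,d\omega_{z'}(y)
 \le C\big(X^*(x)+1-\phi(s)\big)\le C(n^{-10}+e^{-2s}).
\end{equation*}
Hence $e^s\le n^2$. Let $\zeta'=(\tanh s)x$. By \eqref{eq:klein}, the map
$\xi_{\zeta'}$ is $e^s$-Lipschitz. Therefore
$|\xi_{\zeta'}(v(y))-\xi_{\zeta'}(y)|$ is at most $n^{-8}$ in
$\omega_{z'}$-mean, and also at $y=\pm x$. Up to a linear isometry,
$\xi_{\zeta'}(y)$ is the unit vector at $z'$ pointing to $y$. Thus
\eqref{eq:stab} applies with $\theta=1/2$ and gives
$\dH(\zeta',F(z'))\le Cn^{-8}$. By \eqref{eq:bus}, both $\delta(z')$ and
$|m(z',x')|$ are at most $Cn^{-8}$.
\end{proof}

\begin{lemma}\label{lem:T}
$\cT\le n^{-2}\,\cD+n^{12}e^{-L/3}\,\cI_*$.
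\end{lemma}

\begin{proof}
Put $r=3\log n$. For $z\in\Omega$, let $T(z,x)$ be the total time that the
geodesic tangent to $(z,x)$ spends in the open set
\begin{equation*}
 \Omega_z:=\{z'\in\Omega;\ \dH(F(z'),F(z))<r\}.
\end{equation*}
We first show that
\begin{equation}\label{eq:time}
 \PP(T>n^{10})\le n^{-2}\delta(z).
\end{equation}
Normalize the Busemann functions to vanish at $F(z)$, and set
\begin{equation*}
 \Psi(z'):=\min_{\dH(\zeta,F(z))\le r}\int B(\zeta,u)\,d\omega_{z'} .
\end{equation*}
This is a continuous minimum of harmonic functions, so it is superharmonic. Its
values lie in $[-r,0]$. In $\Omega_z$ the minimum is attained at $\zeta=F(z')$.
Differentiating twice and using \eqref{eq:bus}, we get
$-\Delta\Psi=\tr\big(D^T(I-H)D\big)\ge1$ there. By the Riesz decomposition, the
Green potential of $\one_{\Omega_z}$ is at most $r$ everywhere.

Let $\Sigma=\{z'\in\Omega_z;\ \dH(z,z')>2r\}$. For $z'\in\Sigma$, the variance of
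$v(z,\cdot)$ under $\omega_{z'}$ is $V_{F(z)}(z')\ge n^{-6}$, by
Lemma~\ref{lem:var}. The variance of the identity is at most $Cn^{-12}$, by
Lemma~\ref{lem:P}(a). So the nonnegative harmonic function
$Y(z')=\int|X(z,\cdot)|^2d\omega_{z'}$ is at least $n^{-6}/4$ on $\Sigma$. By the
maximum principle, applied first to compact subsets of $\Sigma$, the Green
potential of $\one_\Sigma$ is at most $4rn^6Y$. We evaluate this at $z$, where
$Y=\delta(z)$. The Green function at distance $s$ is
\begin{equation*}
 \frac1{|\sn|}\int_s^\infty\frac{ds'}{\sinh^ns'}\ge\frac{\tanh s}{n|\sn|\sinh^ns}.
\end{equation*}
In polar coordinates it follows that the mean time spent in $\Sigma$ is at most
$16rn^7\delta(z)$. The time spent in $\Omega_z\setminus\Sigma$ is at most $4r$.
Markov's inequality gives \eqref{eq:time}.

It remains to integrate $W$ over the set $\mathcal A$ of vectors based in
$\Omega$ with $t>L$ and $T\le n^{10}$. On $\mathcal A$ we have
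$W\le e^{-L/3}w(\eta)$ by \eqref{eq:wfoot}. We also have
$|h|\ge\alpha L/p\ge1/n$, so $\dH(F,\eta)\le\log(2n)$.

Fix $\gamma$ and cut $u\gamma$ into arcs of length $1/p$. On each arc $w$ varies
by a factor of at most $e$. Suppose that an arc $J$ contains the foot of some
$(z',x')\in\mathcal A$ tangent to $\gamma$. Then $J\subset\Lambda_\gamma$:
otherwise Lemma~\ref{lem:exc}, applied with $\zeta=F(z')$ and $V_\zeta(z')=1$,
would give $t(z',x')<1$. Moreover, every vector of $\mathcal A$ tangent to
$\gamma$ with foot in $J$ is based in $\Omega_{z'}$. These vectors therefore occupy
a time of at most $n^{10}$, and they contribute at most
$n^{10}e^{1-L/3}p\int_Jw$ to $\int_\gamma W\one_{\mathcal A}$. We sum over $J$ and
use \eqref{eq:santalo}.
\end{proof}

\begin{lemma}\label{lem:B}
$\cB\le n^Ce^{C\ve}\,(\cI_*+\cD)$.
\end{lemma}

\begin{proof}
Let $q=p+2$. Let $\chi$ be a smooth function of $\delta$, with values in $[0,1]$,
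that vanishes for $\delta\le n^{-7}$ and equals $1$ for $\delta\ge2n^{-7}$. The set
$\Sigma=\{n^{-7}\le\delta\le2n^{-7}\}$ lies in $\Omega'$, so by
Lemma~\ref{lem:der} we can arrange that $|\nabla\chi|\le Cn^7\one_\Sigma$.

\smallskip
\emph{Step 1: a Hardy-type inequality.} Fix $\zeta\in\HH$. Put
$g=\max\{V_\zeta-n^{-3},0\}$ and $\varphi=g^{q/4}$; these functions have compact
support. Let $h_\zeta(z,x)$ be the odd part of $\xi_\zeta(u)$, regarded as a
function of $x=\xi_z(a)$. The map $U_\zeta$ is harmonic and
$\nabla U_\zeta=n\,\E\,h_\zeta\otimes x$. By \eqref{eq:bessel},
$-\Delta V_\zeta\le2n\|h_\zeta\|^2$, and therefore
\begin{equation*}
 -\varphi\Delta\varphi\le\frac{qn}2\,g^{q/2-1}\|h_\zeta\|^2-\Big(1-\frac4q\Big)|\nabla\varphi|^2 .
\end{equation*}
We combine this with the two relations
\begin{gather*}
 \int|\nabla(\chi\varphi)|^2=\int\varphi^2|\nabla\chi|^2-\int\chi^2\varphi\Delta\varphi,\\
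 \chi^2|\nabla\varphi|^2\ge\Big(1-\frac1n\Big)|\nabla(\chi\varphi)|^2-(n-1)\varphi^2|\nabla\chi|^2 .
\end{gather*}
Since the spectrum of $-\Delta$ on $\HH$ starts at $n^2/4$, we obtain
\begin{equation*}
 \Big(2-\frac5n\Big)\frac{n^2}4\int\chi^2g^{q/2}
 \le n\int g^{q/2}|\nabla\chi|^2+\frac{qn}2\int\chi^2g^{q/2-1}\|h_\zeta\|^2 .
\end{equation*}
Now $\big(\frac{2q}{2n-5}\big)^{q/2}\le Ce^{C\ve}$, and $g^{q/2}\le Ck_q(\zeta,F)$ on
$\Sigma$ by Lemma~\ref{lem:var}. So Young's inequality gives
\begin{equation}\label{eq:hardy}
 \int\chi^2g^{q/2}\le Cn^{14}\int_\Sigma k_q(\zeta,F)+Ce^{C\ve}\int_{\{\chi g>0\}}\|h_\zeta\|^q .
\end{equation}

\smallskip
\emph{Step 2: passing to geodesics.} Fix $a_0\in\sn$ and put
$\vartheta(z,x)=1-(x\cdot\xi_z(a_0))^2$. By \eqref{eq:bus}, $\vartheta$ is the
derivative of $-x\cdot\xi_z(a_0)$ along the geodesic flow. Hence
$\int_\gamma\vartheta\le2$ for every $\gamma$. By Jensen, Cauchy--Schwarz and
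\eqref{eq:bessel},
\begin{equation*}
 \|h_\zeta\|^q\le\big(\E|h_\zeta|^{q/2}\big)^2\le2\,\E\big[\vartheta|h_\zeta|^q\big].
\end{equation*}
The function $|h_\zeta|$ is constant along each $\gamma$. By \eqref{eq:pyth},
$|h_\zeta|^q\le C\sqrt n\int_Jk_q(\zeta,\cdot)$, where $J$ is the arc of $u\gamma$
of length $2$ centered at the projection of $\zeta$. If $\gamma$ meets
$\{\chi g>0\}$, then $J\subset\Lambda_\gamma$ by Lemma~\ref{lem:exc}. Thus
\eqref{eq:santalo} yields
\begin{equation}\label{eq:xray}
 \int_{\{\chi g>0\}}\|h_\zeta\|^q\le C\sqrt n\int d\mu(\gamma)\int_{\Lambda_\gamma}k_q(\zeta,\cdot).
\end{equation}

\smallskip
\emph{Step 3: averaging over $\zeta$.} Let $\nu$ be the positive measure defined
by
\begin{equation*}
 \int Y\,d\nu=p(p+1)\,\big[(p\ve-\Delta)^{-1}Y\big](o).
\end{equation*}
In either variable, $\Delta k_j=j(j-n)k_j-j(j+1)k_{j+2}$. Taking $j=p$, and then
$j=p+1$ together with $k_{p+3}\le k_q$, we get
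\begin{equation}\label{eq:nu}
 \int k_q(\zeta,\eta)\,d\nu(\zeta)=w(\eta),\qquad
 \int k_{p+1}(\zeta,\eta)\,d\nu(\zeta)\le(p+2)\,w(\eta).
\end{equation}
So the set $\{k_1(\cdot,\eta)\ge1/(4n)\}$ carries at least half of the first
integral. On this set, with $\eta=F(z)$, Lemma~\ref{lem:var} gives
$g(z)\ge(1-16/n)\,k_2(\zeta,\eta)$. Hence
$\int g(z)^{q/2}d\nu(\zeta)\ge c\,w(F(z))$. Integrating \eqref{eq:hardy} and
\eqref{eq:xray} against $\nu$, we arrive at
\begin{equation*}
 c\,\cB\le Cn^{14}\int_\Sigma w(F)+Ce^{C\ve}\sqrt n\,\cI_*
 \le Cn^{21}\cD+Ce^{C\ve}\sqrt n\,\cI_* .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
We first record the upper bound. It holds for all $p>n\ge1$, and the argument is
that of \cite{bms,sh}.

\begin{proposition}\label{prop:upper}
$\sigma_p^p(d)\le\kappa_{n,p}|d|$ for every $d\in\Z$.
\end{proposition}

\begin{proof}
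The case $d=0$ is trivial, and after a reflection we may assume that $d>0$. Let
$\theta>0$. By \cite[Lemma 2.2]{bms}, smooth maps that are constant near some
point are dense in $\wnp(\sn;\sn)$. So there is a smooth $g$ of degree $1$, equal
to a constant $a_0$ on an open set, with $E_p(g)\le\kappa_{n,p}+\theta$.

Take balls $B_1,\dots,B_d$ of small radius $r$ around $d$ fixed distinct points.
Precomposing $g$ with M\"obius maps, we obtain maps $g_i$ of degree $1$ with
$E_p(g_i)=E_p(g)$ and $g_i=a_0$ outside $B_i$. The map equal to $g_i$ on $B_i$ and
to $a_0$ elsewhere has degree $d$. Its energy exceeds $d\,E_p(g)$ by at most the
contribution of the sets $B_i\times B_j$, $i\ne j$. This contribution tends to
zero with $r$. Let $r\to0$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Since $\ve\le n^{1/25}$ and $L=n^{1/20}$, the factor $n^Ce^{C\ve-L/8}$ is
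eventually smaller than any power of $1/n$. So Lemmas~\ref{lem:T} and
\ref{lem:B}, together with \eqref{eq:key2}, give
\begin{equation*}
 n\,\cT+e^{-L/8}\cB\le\frac2n\,(\cU+\cD).
\end{equation*}
Inserting this in Lemma~\ref{lem:D}, we get $\cD\le Cn^{-1/16}(\cU+\cG)$. By
Lemma~\ref{lem:jac}, $\int_{\HH\setminus\Omega}w(F)|JF|\le e^{-L/8}\cB$. Hence
\eqref{eq:key1} yields
\begin{equation*}
 \cI-\int_{\HH}w(F)|JF|\ge\big(1-CLn^{-1/16}\big)(\cU+\cG)\ge\tfrac12(\cU+\cG),
\end{equation*}
because $Ln^{-1/16}=n^{-1/80}$. The same bounds show that
\begin{equation*}
 \int_{\HH}w(F)\,\delta\le e^{2L}\cD+2\cB\le C(n)(\cU+\cG).
\end{equation*}
Now \eqref{eq:prop} follows from \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $d=0$ is obvious, so let $u\in\mathcal E_d$ with $d\ne0$. Smooth maps are
dense, and each of them is a $C^1$-limit of normalized polynomial maps. So there
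are real-analytic maps $u_k\in\mathcal E_d$ converging to $u$ in $\wnp$. Let
$F_k$ and $\delta_k$ be associated with $u_k$. The map $F_k$ is proper and has
degree $d$, so almost every point of $\HH$ has at least $|d|$ preimages. By the
area formula and Proposition~\ref{prop:main},
\begin{equation}\label{eq:last}
 |d|\int_{\HH}w+c(n)\int_{\HH}w(F_k)\,\delta_k\le\frac{E_p(u_k)}{\kappa_{n,p}}\int_{\HH}w .
\end{equation}
In the limit, $E_p(u)\ge\kappa_{n,p}|d|$. With Proposition~\ref{prop:upper}, this
proves \eqref{eq:main}.

M\"obius maps give equality. Conversely, assume that $E_p(u)=\kappa_{n,p}|d|$. Then
$\int w(F_k)\delta_k\to0$ by \eqref{eq:last}. Choose $z_k$ with $F_k(z_k)=o$, that
is, $\int u_k\,d\omega_{z_k}=0$. By Jensen's inequality,
\begin{align*}
 2^{p/2}&\le\iint|u_k(a)-u_k(b)|^p\,d\omega_{z_k}(a)\,d\omega_{z_k}(b)\\
 &=\frac1{|\sn|^2}\iint\frac{|u_k(a)-u_k(b)|^p}{|a-b|^{2n}}\,
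 |\xi_{z_k}(a)-\xi_{z_k}(b)|^{2n}\,da\,db .
\end{align*}
In the last integral the first factor converges in $L^1$. The second is bounded,
and it tends to zero a.e.\ along any subsequence for which $z_k$ converges to a
boundary point. Hence $(z_k)$ is bounded in $\HH$. After passing to a subsequence
and precomposing with a fixed M\"obius map, we may assume that $z_k\to o$. Then
$\int u\,d\omega_o=0$.

A VMO map with at most two values is constant, so
$|\int u\otimes u\,d\omega_o|_{\rm op}<1$. By \eqref{eq:stab}, for each small $r>0$
and all large $k$, the map $F_k$ sends the ball of radius $r$ about $o$ into the
ball of radius $C(u)r$. Since $\int w(F_k)\delta_k\to0$, there are points
$z_k'\to o$ with $F_k(z_k')\to o$ and $\delta_k(z_k')\to0$. Passing to the limit in
\eqref{eq:delta}, we find $R\in O(N)$ such that $u(a)=Ra$ a.e. Thus the original
map is a M\"obius transformation, and $|d|=1$.
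\end{proof}

\end{document}
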